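\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\pa}{\partial}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)} {\itshape #2}\par\medskip}

\begin{document}
\title{Distributional Sources in General Relativity: point masses without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of singular Lorentzian metrics is introduced for which the density $|\det g|^{1/2}G^a{}_b$ is a distribution. This distribution is defined without regularization, is covariant, and is continuous under an explicit notion of convergence. The class contains the regular metrics of Geroch and Traschen, and also the Schwarzschild, Kerr and Robinson--Trautman metrics, singularities included. In four dimensions, a stationary vacuum metric of the class which is singular on one Killing orbit is shown to have as its source a stress-free particle carrying the Komar mass, whichever differentiable structure is used to attach the orbit. A point source of the same form is obtained for the radiating Robinson--Trautman vacua and for their perturbations, with no symmetry assumed. Finally, all the limits that arbitrary smooth regularizations of the Schwarzschild metric can produce are determined, with and without stationarity.
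\end{abstract}
\maketitle

\section{Introduction}

In a linear field theory the source of a singular solution is found by differentiating it as a distribution, and every smoothing of the solution leads to the same source. In general relativity neither step is automatic, since the curvature is nonlinear in the metric.

The standard setting in which both steps are justified is the class of regular metrics of Geroch and Traschen \cite{GT,LM}. Their curvature cannot be concentrated in codimension greater than one, and this remains the accepted obstruction to point particles outside perturbation theory \cite{MPU}. The semi-regular metrics of Garfinkle \cite{Gar} and the metrics of Traschen \cite{Tra} allow certain sources of codimension two. However, the former lack a convergence theorem \cite{SV}, and the Schwarzschild metric in its usual coordinates is not among them \cite{PR}. A weak Bianchi identity is known for some static, spherically symmetric timelike singularities \cite{BKT}.

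Point sources have therefore been obtained by special devices. Balasin and Nachbagauer \cite{BN93,BN94} found the sources of the Schwarzschild and Kerr--Newman geometries, the latter through the linearity of $G^a{}_b$ on Kerr--Schild metrics \cite{GG}. Pantoja and Rago \cite{PR} singled out the density $|\det g|^{1/2}G^a{}_b$ and computed its limit along one family of regular metrics for the $(2+1)$-dimensional cone, and along another for the Schwarzschild metric. They left the coordinate invariance of the results open. Heinzle and Steinbauer \cite{HS} reached the same Schwarzschild source with smooth invertible metrics, at the price of fixing the differentiable structure and keeping the Kerr--Schild form throughout. A description on a flat background is given in \cite{Pet}. Examples of dependence on the scheme appear in \cite{GT,KS,HS}.

In this work we define the density of Ref.~\cite{PR} directly, on a class of metrics that involves no symmetry or algebraic ansatz. The tool is the classical identity of Freud \cite{Fre} (see \cite{KBL} for its form on a background), read in the sense of distributions, much as the Jacobian determinant is read in nonlinear elasticity \cite{Ball}. The values of the conical, Schwarzschild and Kerr sources are known. What is new is the class and the five statements labelled (A)--(E).

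In section \ref{s2} we define the class, prove that the density is covariant and stable (A), and find the form of a source of any codimension (B). Section \ref{s3} treats the cone. In section \ref{s4} we show that the Schwarzschild and Kerr metrics belong to the class, and that the Schwarzschild source is the same in every admissible differentiable structure compatible with stationarity (C). In section \ref{s5} we obtain the point source of radiating geometries without symmetry (D). In section \ref{s6} we drop the convergence condition and classify all the limits that can then occur (E).

\section{Regular and admissible metrics}\label{s2}

Let $g$ be a Lorentzian metric on a smooth manifold of dimension at least three, and write
\begin{equation}
\mu=|\det g|^{1/2},\qquad \fg^{ab}=\mu g^{ab},\qquad \fR^a{}_b=\mu R^a{}_b,\qquad
\fG^a{}_b=\fR^a{}_b-\tfrac12\delta^a_b\fR^c{}_c .
\end{equation}
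Einstein's equations read $\fG^a{}_b=8\pi\mu T^a{}_b$. Brackets and parentheses on a pair of indices include the factor $\frac12$. In a chart, define
\begin{equation}\label{KS}
K^{ac}{}_b=\fg^{h[a}\Gamma^{c]}_{bh}=\mu g^{ae}g^{cf}\pa_{[e}g_{f]b},\qquad
N^a_{cd}=\Gamma^a_{cd}-\delta^a_{(c}\Gamma^e_{d)e},\qquad
S^a{}_b=-\tfrac12N^a_{cd}\,\pa_b\fg^{cd},
\end{equation}
and $K^a=K^{ac}{}_c=-\frac12\fg^{cd}N^a_{cd}$.

Suppose first that $g$ is smooth, with derivative operator $\nabla$. For any vector field $X$, the Ricci identity and the formula for the variation of $\Gamma$ give
\[
R^a{}_bX^b=\nabla_c\nabla^{[a}X^{c]}+\big(\nabla_c\nabla^{(a}X^{c)}-\nabla^a\nabla_cX^c\big)
=\nabla_c\nabla^{[a}X^{c]}+\tfrac12g^{cd}\mathcal L_XN^a_{cd}.
\]
Taking $X=\pa_b$ and multiplying by $\mu$, we obtain
\begin{equation}\label{Ric}
\fR^a{}_b=(\mathcal DK)^a{}_b+S^a{}_b,\qquad (\mathcal DK)^a{}_b\equiv\pa_cK^{ac}{}_b-\pa_bK^a .
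\end{equation}
Its trace reversal is Freud's identity,
\begin{equation}\label{Freud}
\fG^a{}_b=\pa_cP^{ac}{}_b+Q^a{}_b,\qquad
P^{ac}{}_b=K^{ac}{}_b+\delta^a_bK^c-\delta^c_bK^a,\qquad
Q^a{}_b=S^a{}_b-\tfrac12\delta^a_bS^c{}_c .
\end{equation}
Here $P$ is antisymmetric in its upper indices, and $Q$ is proportional to Einstein's pseudotensor.

Recall that $g$ is regular if $g$ and $g^{-1}$ are locally bounded and $\pa g$ is locally square integrable \cite{GT}. We shall call a metric, Lorentzian almost everywhere, \emph{admissible} if in the charts of some atlas (i) $\fg^{ab}$ and its weak first derivatives are locally integrable, that is $\fg\in W^{1,1}_{\rm loc}$, and (ii) $K$ and $S$ are locally integrable. Since $g$ is a smooth function of $\fg$, the quantities (\ref{KS}) are defined almost everywhere by the chain rule. For an admissible metric, (\ref{Ric}) and (\ref{Freud}) define distributions $\fR[g]$ and $\fG[g]$. Note that $g$ need not be bounded and $\Gamma$ need not be integrable.

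We say that admissible metrics $g_j$ converge \emph{tamely} to $g$ if $\fg_j$, $\pa\fg_j$, $K_j$ and $S_j$ converge in $L^1_{\rm loc}$ to the corresponding quantities of $g$. By dominated convergence, it suffices that they converge almost everywhere and be bounded by one locally integrable function; the limit is then admissible. A \emph{smooth regularization} of $g$ is a sequence of smooth Lorentzian metrics equal to $g$ outside neighborhoods that shrink to its singular set.

Although $K$ and $S$ are not tensorial, the following holds.

\result{A}{Admissibility and tame convergence do not depend on the atlas, and $\fG[g]$ transforms as a tensor density under every smooth change of coordinates. If $g_j\to g$ tamely, then $\fG[g_j]\to\fG[g]$ as distributions. Every regular metric is admissible, and its $\fG[g]$ is the density defined by Geroch and Traschen.}

Take two overlapping charts, and regard the objects $K,S$ and $K',S'$ computed in them as tensor densities, written in the first chart. The two arrays of Christoffel symbols, regarded as tensors, differ by a smooth tensor $E$. Hence
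\begin{equation}\label{KJ}
K'=K+J,\qquad J^{ac}{}_b=\fg^{h[a}E^{c]}_{bh},
\end{equation}
and $\mathcal D'=\mathcal D+\mathcal E$, where $\mathcal E$ is an algebraic operator with smooth coefficients. For a smooth metric $\mathcal DK+S=\mathcal D'K'+S'$, so that
\begin{equation}\label{SJ}
S'=S-\mathcal DJ-\mathcal EK' .
\end{equation}
No second derivative of the metric occurs in (\ref{SJ}). Any values of $g$ and $\pa g$ at a point are those of some smooth metric. Thus (\ref{SJ}) is an algebraic identity, valid almost everywhere for an admissible metric.

Now $J$ is \emph{linear} in $\fg$ with smooth coefficients. By (i), the pointwise value of $\mathcal DJ$ is locally integrable and equals its distributional value. It follows that $K'$ and $S'$ are locally integrable, that they converge along tame sequences, and that $\mathcal D'K'+S'=\mathcal DK+S$ as distributions. The convergence of $\fG[g_j]$ is immediate from (\ref{Freud}).

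For a regular metric, $\pa\fg$ and $K$ are locally square integrable and $S$ is locally integrable. In \cite{GT} the product $\fg^{ac}R_{cb}$ is defined by moving $\fg^{ac}$ under the derivatives. This gives $\pa_d(\fg^{ac}\Gamma^d_{cb})-\pa_b(\fg^{ac}\Gamma^d_{cd})$ plus terms quadratic in $\pa g$. Since $\pa_bg^{ad}=-2g^{c(a}\Gamma^{d)}_{cb}$, it differs from (\ref{Ric}) by quadratic terms and by half of
\[
\pa_b(\mu\,\pa_dg^{ad})-\pa_d(\mu\,\pa_bg^{ad})=\pa_b\mu\,\pa_dg^{ad}-\pa_d\mu\,\pa_bg^{ad}.
\]
This equality holds, by mollification, for functions with square integrable derivatives. The difference of the two definitions is therefore a pointwise function of $g$ and $\pa g$. It vanishes for smooth metrics, hence identically. This proves (A).

Next, we determine what replaces the restriction to codimension one.

\result{B}{Let $g$ be admissible and $\fG[g]=A+T$, where $A$ is locally integrable and $T$ is supported on a submanifold $Z=\{x^i=0\}$ of positive codimension, in coordinates $(y^\alpha,x^i)$. Then $T^i{}_b=0$ and $T^\alpha{}_b=\tau^\alpha{}_b(y)\,\delta(x)$ for some distributions $\tau^\alpha{}_b$ on $Z$.}

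Let $\zeta_\epsilon=\zeta(x/\epsilon)$, where $\zeta$ is a test function equal to one near the origin. If a test function $\varphi$ vanishes on $Z$, then $\varphi\zeta_\epsilon$ is bounded in $C^1$ and the measure of its support tends to zero. Hence
\[
T^a{}_b[\varphi]=T^a{}_b[\varphi\zeta_\epsilon]
=\int\big(-P^{ac}{}_b\,\pa_c(\varphi\zeta_\epsilon)+(Q-A)^a{}_b\,\varphi\zeta_\epsilon\big)\longrightarrow0 .
\]
Thus $T[\varphi]$ depends only on the restriction of $\varphi$ to $Z$. The antisymmetry of $P$ gives $\pa_a(T+A-Q)^a{}_b=0$. Applying this to $x^i\psi\zeta_\epsilon$, with $\psi$ any test function, we find
\[
T^i{}_b[\psi]=T^a{}_b[\pa_a(x^i\psi\zeta_\epsilon)]=\int(Q-A)^a{}_b\,\pa_a(x^i\psi\zeta_\epsilon)\longrightarrow0,
\]
which proves (B). The last step is the familiar argument that a conserved current is tangent to its support. In particular, a source on a line always has the form $\dot z^ap_b$, with $\dot z^a$ tangent to the line, and has no internal stresses or multipoles.

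\section{Conical sources in $(2+1)$-dimensional gravity}\label{s3}

Consider $g=-dt^2+e^{2\phi}(dx^2+dy^2)$ with $\phi=\phi(x,y)$. The only nonconstant component of $\fg$ is $\fg^{tt}=-e^{2\phi}$, and $N^a_{tt}=0$. Hence $S=0$. The nonzero components of $K$ are $K^{ik}{}_j=\pa_i\phi\,\delta_{kj}-\pa_k\phi\,\delta_{ij}$. Therefore $g$ is admissible whenever $\phi$ and $e^{2\phi}$ belong to $W^{1,1}_{\rm loc}$, and then
\begin{equation}
\fG^a{}_b=(\Delta\phi)\,\pa_t^a\,dt_b .
\end{equation}
The point mass of Ref.~\cite{DJH} has $\phi=-4m\log\rho$, with $\rho^2=x^2+y^2$. It is admissible for $8m<1$, and
\begin{equation}\label{cone}
\fG^a{}_b=-8\pi m\,\delta^{(2)}\,\pa_t^a\,dt_b .
\end{equation}
The family $\phi=-4m\log\max\{\rho,\xi\}$ of Ref.~\cite{PR} converges tamely as $\xi\to0$. By (A), every other tame family gives (\ref{cone}), and the result is covariant under all smooth transformations, including those that involve $t$.

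For $1\le8m<2$ the derivative of $\fg^{tt}$ is not integrable, but (\ref{cone}) still holds in every smooth chart in which $S'$ is locally integrable. Indeed, by (\ref{SJ}) the pointwise value of $\mathcal DJ$ is then locally integrable. Up to smooth terms, its components have the form $\pa_c(\rho^{-8m}V^c)$ with $V$ smooth. For a test function $\varphi$, the flux of $\rho^{-8m}\varphi V$ through $\rho=\epsilon$ is $\epsilon^{-8m}\int_{\rho<\epsilon}\pa_c(\varphi V^c)=O(\epsilon^{2-8m})$. So the pointwise and distributional values of $\mathcal DJ$ agree, which is what the proof of covariance requires.

A nonsmooth change of coordinates can alter the result. Write the same cone as $-dt^2+ds^2+\alpha^2s^2d\vartheta^2$, with $\alpha=1-4m>0$, and take $x^i=(s\cos\vartheta,s\sin\vartheta)$ as smooth coordinates. Then $\Gamma^k_{ij}=(1-\alpha^2)x^k(\delta_{ij}-x_ix_j/s^2)/s^2$ \cite{Gar}, which gives $S=0$ and $K^i=-(1-\alpha^2)x^i/(2\alpha s^2)$. The metric is again admissible, but the coefficient of $\delta^{(2)}$ in $\fG^t{}_t$ is $-\pi(1-\alpha^2)/\alpha$ instead of $-2\pi(1-\alpha)$. We shall see that the Schwarzschild source is free of this ambiguity.

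\section{The Schwarzschild and Kerr Geometries}\label{s4}

From now on the dimension is four, and $\chi$ denotes a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

Consider first a smooth metric $g=\eta+h$ with $h_{ab}=Hl_al_b$, where $l$ is null and geodesic for the Minkowski metric $\eta$. Then $\mu=1$ and $\fg^{ab}=\eta^{ab}-h^{ab}$. Moreover $l^c\pa_bh_{cd}=0$ and $l^c\pa_ch_{ab}=\lambda l_al_b$ for some function $\lambda$. It follows that
\[
l^e\pa_{[e}h_{f]b}=\tfrac12\lambda l_fl_b,\qquad \Gamma^a_{cd}\,l^c=\tfrac12\lambda l^al_d .
\]
By the first relation the nonlinear terms of $K$ cancel. Since $\pa_bh^{cd}=l^{(c}v^{d)}$ for some $v$ orthogonal to $l$, the second gives $\Gamma^a_{cd}\pa_bh^{cd}=0$. We recover the result of Ref.~\cite{GG},
\begin{equation}\label{lin}
K^{ac}{}_b=\pa^{[a}h^{c]}{}_b,\qquad S=0 .
\end{equation}

The Kerr metric on $\mathbb R^4$ has this form where $r>0$, with
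\[
H=\frac{2mr}{\Sigma},\qquad
l=dt+\frac{rx+ay}{r^2+a^2}\,dx+\frac{ry-ax}{r^2+a^2}\,dy+\cos\theta\,dz .
\]
Here $x^2+y^2=(r^2+a^2)\sin^2\theta$, $z=r\cos\theta$, $r\ge0$ and $\Sigma=r^2+a^2\cos^2\theta$. The metrics
\begin{equation}\label{geps}
g_\epsilon=\eta+h_\epsilon,\qquad h_\epsilon=\chi(r/\epsilon)\,h,
\end{equation}
form a smooth regularization and satisfy (\ref{lin}). On bounded sets we have the following estimates, uniformly in $\epsilon$. For $a=0$, $|h_\epsilon|+|\pa h_\epsilon|\le Cr^{-2}$. For $a\ne0$, the Euclidean gradients of $r$ and $\theta$ are $O(\Sigma^{-1/2})$, while $H/r$, $\pa_rH$ and $\pa_\theta H$ are $O(\Sigma^{-1})$. Hence $|h_\epsilon|+|\pa h_\epsilon|\le C\Sigma^{-3/2}$, which is locally integrable because $d^3x=\Sigma\,dr\,d\Omega$.

Therefore the Schwarzschild and Kerr metrics are admissible, and (\ref{geps}) converges tamely. By (\ref{lin}), $\fR[g]$ is the linearized Ricci operator applied to the distribution $h$, which is the expression evaluated in \cite{BN94}. By (A), it is the limit along every tame sequence, whether or not of Kerr--Schild form.

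The usual Schwarzschild chart is also covered. Let $g=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$ with $f=f(r)$, and use Cartesian coordinates $x^i=rn^i$, with $\Pi_{ij}=\delta_{ij}-n_in_j$. Then $\mu=1$, $\fg^{tt}=-1/f$ and $\fg^{ij}=\delta^{ij}+(f-1)n^in^j$. Since $\Gamma^k_{tt}=\frac12ff'n^k$ and $\Gamma^k_{ij}n^i=-(f'/2f)\,n^kn_j$, the two contributions to $S$ cancel. We are left with
\begin{equation}\label{static}
S=0,\qquad K^{ti}{}_t=-\tfrac12f'n^i,\qquad K^{ik}{}_j=\frac{1-f}{r}\,\Pi_j{}^{[i}n^{k]} .
\end{equation}
For the family $f=1-2m/\max\{r,\xi\}$ of Ref.~\cite{PR}, the quantities $\fg$, $\pa\fg$ and $K$ are bounded by $Cr^{-2}$ on compact subsets of $r<2m$. So the Schwarzschild metric is admissible there, and this family is tame as well.

These two charts are not smoothly related at $r=0$, so (A) does not compare them. The following statement does.

\result{C}{Let $g$ be an admissible metric near the line $x=0$ of a chart $(t,x^1,x^2,x^3)$. Suppose that $g$ is independent of $t$, and is smooth and Ricci flat for $x\ne0$. Let $m$ be the Komar mass of $\pa_t$. Then, for some constants $q_i$,
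\begin{equation}\label{rigid}
\fG^a{}_b=-8\pi\,\delta^{(3)}\,\pa_t^a\,(m\,dt+q_i\,dx^i)_b .
\end{equation}
If $m\neq0$, the linear change $t\to t+q_ix^i/m$ turns this into $\fG^a{}_b=-8\pi m\,\delta^{(3)}\,\pa_t^a\,dt_b$.}

By (B) and the invariance in $t$, we have $\fG^a{}_b=8\pi\delta^{(3)}\pa_t^a\,p_b$ with $p_b$ constant. Trace reversal gives $\fR^t{}_t=4\pi p_t\delta^{(3)}$. On the other hand $S^a{}_t=0$ and $\pa_tK^a=0$, so (\ref{Ric}) reduces to the distributional identity
\begin{equation}\label{komar}
\fR^a{}_t=\pa_iK^{ai}{}_t .
\end{equation}
For $x\neq0$, $K^{ac}{}_t=\mu\nabla^a(\pa_t)^c$ is Komar's density \cite{Kom}. By definition of $m$, the outward flux of $K^{ti}{}_t$ through any sphere around the line is $-4\pi m$, in agreement with (\ref{static}). Testing (\ref{komar}) on a radial function equal to one near the origin, we get $p_t=-m$, which proves (C).

The Komar mass is computed away from the singularity. Hence the Schwarzschild source is a point mass $m$ for \emph{every} way of attaching $r=0$ as an orbit of a smooth Killing flow, provided only that the metric is admissible. No spherical symmetry of the chart is needed. When it is present, as in the two charts above, it forces $q_i=0$.

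\section{The Robinson--Trautman Geometry and its perturbations}\label{s5}

We turn to singularities without symmetry. Take a chart $(u,x^1,x^2,x^3)$, with $u$ in a bounded interval, and put
\[
\rho=|x|,\quad n^a=(0,x^i/\rho),\quad n_a=\pa_a\rho,\quad e^a=\pa_u^a,\quad u_a=\pa_au,\quad
\Pi^a_b=\delta^a_b-e^au_b-n^an_b .
\]
Thus $\pa_bn^a=\Pi^a_b/\rho$; we write $\Pi_{ab}$ for the same matrix. Let $m(u)$ and $F(u,x/\rho)>0$ be smooth up to the ends of the interval, and define
\begin{equation}\label{g0}
g_0=-du^2-2\,du\,w+\rho^2d\Omega^2,\qquad w=\pa_i(\rho F)\,dx^i,\qquad H_0=\frac{2m}{\rho F}.
\end{equation}
The components of $g_0$ are homogeneous of degree zero in $x$. In general $g_0$ is curved and singular at $\rho=0$, so (\ref{lin}) does not apply. We write $O_k(\rho^s)$ for a quantity whose derivatives of order $j\le k$ are $O(\rho^{s-j})$, uniformly in $u$, and $\langle\cdot\rangle$ for the average over the unit sphere.

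\result{D}{Let $g=g_1+H\,du^2$, where $g_1$ and $H$ are smooth for $\rho>0$, $g_1$ is Lorentzian with $g_1^{uu}=0$, and for some $0<\sigma\le1$
\[
g_1=g_0+O_2(\rho^{\sigma}),\qquad H=H_0+O_2(\rho^{\sigma-1}).
\]
Then $g$ is admissible and has a tame smooth regularization. Its pointwise Einstein density $A$ is locally integrable, and
\begin{equation}\label{RTsource}
\fG^a{}_b=A^a{}_b-8\pi m\,\langle F^{-2}\rangle\,\delta^{(3)}\,\pa_u^a\,du_b .
\end{equation}}

We first isolate the dependence on $H$. Quantities labelled $1$ or $0$ refer to $g_1$ or $g_0$. Let $\ell^a=g_1^{ab}u_b$ and $H_a=\pa_aH$, and let $u_{cd}=-\Gamma^u_{1\,cd}$ be the Hessian of $u$. Since $du$ is null, $u_{cd}\ell^d=0$, $\mu=\mu_1$ and $g^{ab}=g_1^{ab}-H\ell^a\ell^b$. The difference of the connections is the trace-free tensor
\[
\Gamma^a_{cd}-\Gamma^a_{1\,cd}=\ell^a\big(H_{(c}u_{d)}+Hu_{cd}\big)-\tfrac12g^{ae}H_eu_cu_d .
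\]
Insert this in (\ref{KS}), and use $u_d\pa_b\fg^{cd}=\pa_b(\mu\ell^c)$ and $u_cu_d\pa_b\fg^{cd}=0$. We find
\begin{align}
(K-K_1)^{ac}{}_b&=-\mu\,\ell^{[a}Y^{c]}{}_b,\qquad
Y^c{}_b=g_1^{ce}(H_eu_b+Hu_{eb})+H\,\Gamma^c_{1\,bh}\ell^h,\label{dK}\\
-2(S-S_1)^a{}_b&=\ell^a\big[H_c\,\pa_b(\mu\ell^c)+Hu_{cd}\,\pa_b\fg_1^{cd}\big]-N^a_{1\,cd}\,\pa_b(\mu H\ell^c\ell^d).\label{dS}
\end{align}
Both expressions are linear in $H$. The terms of (\ref{dK}) are of the types $\pa H$ and $H\pa g_1$, and those of (\ref{dS}) of the types $\pa H\,\pa g_1$ and $H(\pa g_1)^2$. Their coefficients are smooth functions of $g_1$. Each term of (\ref{dS}) may be of order $\rho^{-3}$, so a cancellation is needed.

To exhibit it, let $g_1=g_0$, with $H$ arbitrary, and denote $\pa_u$ by a dot. From (\ref{g0}),
\begin{equation}\label{aux}
\mu=F,\qquad \ell^a=-\frac{n^a}{F},\qquad
g_0^{cd}\Pi_{db}=\Pi^c_b-\frac{\rho}{F}\,n^c\,\Pi^e_b\pa_eF,\qquad g_0^{cd}w_d=-e^c-\ell^c .
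\end{equation}
Homogeneity gives $n^c\pa_cg_{0\,de}=0$ and $n^c\pa_dg_{0\,ce}=-\dot Fu_du_e-\Pi_{de}/\rho$. The last expression is symmetric in $d$ and $e$. Hence
\[
\Gamma^a_{0\,cd}\,n^c=0,\qquad N^a_{0\,cd}\,n^c=-\tfrac12n^a\pa_d\log F,\qquad
u_{cd}=-\frac1F\Big(\dot Fu_cu_d+\frac{\Pi_{cd}}{\rho}\Big).
\]
Differentiating $\fg_0^{cd}\Pi_{cd}=2F$ and using (\ref{aux}), we also get $\Pi_{cd}\,\pa_b\fg_0^{cd}=2\dot Fu_b$. Then (\ref{dS}) becomes
\begin{equation}\label{cancel}
(S-S_0)^a{}_b=-\frac{n^a}{2\rho F^2}\Big[\Pi^c_b\,\pa_c(FH)+2H\dot F\,u_b\Big].
\end{equation}
For $H=H_0$ the product $FH$ does not depend on the angles, and (\ref{cancel}) is only $O(\rho^{-2})$.

For the same $H$ we have $dH_0=-H_0w/(\rho F)$ modulo $du$. By (\ref{aux}), $Y^c{}_b=2m(\rho F)^{-2}(e^cu_b-\Pi^c_b)$ modulo terms proportional to $n^c$, which drop out of (\ref{dK}). It follows that $(K-K_0)^a=-m(\rho F)^{-2}n^a$ and
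\begin{equation}\label{Pstar}
(P-P_0)^{ac}{}_b=P_*^{ac}{}_b\equiv\frac{2m}{\rho^2F^2}\,(n^ae^c-e^an^c)\,u_b .
\end{equation}
For any smooth function $\psi$ of $u$ and the angles, $\pa_i(\psi n^i/\rho^2)=4\pi\langle\psi\rangle\delta^{(3)}$. Therefore
\begin{equation}\label{divP}
\pa_cP_*^{ac}{}_b=\pa_u(2mF^{-2})\,\frac{n^au_b}{\rho^2}-8\pi m\langle F^{-2}\rangle\,\delta^{(3)}e^au_b .
\end{equation}

Now return to general $g_1$ and $H$. We have $K_1=O_1(\rho^{-1})$ and $S_1=O(\rho^{-2})$. In view of the types of their terms, (\ref{dK}) and (\ref{dS}) differ from their values at $(g_0,H_0)$ by $O_1(\rho^{\sigma-2})$ and $O(\rho^{\sigma-3})$, respectively. Thus
\begin{equation}\label{bounds}
\fg=O_1(\rho^{-1}),\qquad K=O(\rho^{-2}),\qquad S=O(\rho^{\sigma-3}),
\end{equation}
and $g$ is admissible. The remainder $P-P_*=O_1(\rho^{\sigma-2})$ has integrable derivatives and no flux through a shrinking sphere. So it contributes no term supported on the line, and (\ref{RTsource}) follows from (\ref{divP}).

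It remains to construct the regularization. With $\chi_\epsilon=\chi(\rho/\epsilon)$, replace $H$ by $\chi_\epsilon H$ and $g_1^{-1}$ by $g_0^{-1}+\chi_\epsilon(g_1^{-1}-g_0^{-1})$. For small $\epsilon$ the result is Lorentzian, and $du$ is still null. Since $F\chi_\epsilon H_0$ does not depend on the angles, (\ref{cancel}) is $O(\rho^{-2})$ for the pair $(g_0,\chi_\epsilon H_0)$. Comparison with this pair gives (\ref{bounds}) uniformly in $\epsilon$. For $\rho\le\epsilon$ the metric is now $g_0$, and there we replace it by
\[
-(du+\tilde\chi w)^2+\tilde\chi\,(w^2+\rho^2d\Omega^2)+(1-\tilde\chi)\,dx^idx^i,\qquad \tilde\chi=\chi(2\rho/\epsilon).
\]
The form $w^2+\rho^2d\Omega^2$ is positive definite on spatial vectors, because $w_an^a=F>0$. So this metric is smooth and Lorentzian, is uniformly bounded together with its inverse, and has derivatives $O(\rho^{-1})$. The bounds (\ref{bounds}) persist, and the convergence is tame. This proves (D).

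The Robinson--Trautman metrics \cite{RT} are
\[
g=-\Big(\mathcal K-2r\,\pa_u\log F-\frac{2m}{r}\Big)du^2-2\,du\,dr+\frac{r^2}{F^2}\,d\Omega^2,
\]
where $m>0$ is constant and $\mathcal K$ is the Gauss curvature of $F^{-2}d\Omega^2$. They are vacuum solutions when $\Delta\mathcal K+12m\,\pa_u\log F=0$, with $\Delta$ the Laplacian of $F^{-2}d\Omega^2$. This equation has a solution for all later $u$ for every smooth positive initial $F$ \cite{Chr}. It preserves the area $4\pi\langle F^{-2}\rangle$, which we normalize to $4\pi$ as usual. The substitution $r=\rho F$ gives $g=g_0+(H_0+1-\mathcal K)\,du^2$, so (D) applies with $\sigma=1$ and $A=0$. Therefore
\begin{equation}
\fG^a{}_b=-8\pi m\,\delta^{(3)}\,\pa_u^a\,du_b .
\end{equation}
We have thus an infinite-dimensional family of radiating solutions of the full Einstein equations with a point source. For the treatment of photon rockets with point sources in the linearized theory, and their relation to these geometries, see \cite{Dam,DMG}.

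\section{Arbitrary regularizations}\label{s6}

One may ask whether the tameness condition in (A) can be omitted. Geroch and Traschen showed by example that the mass of a string depends on the smoothing \cite{GT}. For the Schwarzschild metric the ambiguity can be described completely.

\result{E}{Let $g$ be the Schwarzschild metric in Kerr--Schild coordinates on $\mathbb R^4$. A distribution $T^a{}_b$ is the limit of $\fG[g_j]$ for some smooth regularization $g_j$ if and only if it is supported on the line $r=0$. The $g_j$ can be chosen independent of $t$ if and only if, in addition, $T$ is independent of $t$ and
\begin{equation}\label{cond}
\pa_iT^i{}_t=0,\qquad \int(T^t{}_t-T^i{}_i)\,d^3x=-8\pi m .
\end{equation}}

The condition on the support is clearly necessary. In the stationary case, (\ref{komar}) gives $\pa_i\fR^i{}_t[g_j]=0$ and $\int\fR^t{}_t[g_j]\,d^3x=-4\pi m$, and (\ref{cond}) follows in the limit.

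For the converse we work with $\fR$. Let $W$ be the trace reversal of $T$ minus $\fR[g]$. The metric (\ref{geps}) equals $\eta$ in the core $r<\epsilon$. We shall produce $W$ by filling this core with many small perturbations, in the spirit of high-frequency backreaction \cite{Bur}.

Let $\nu=4$ in the general case and $\nu=3$ in the stationary case. A \emph{bubble} is a smooth Lorentzian metric $\gamma$ on $\mathbb R^4$, independent of $t$ if $\nu=3$, which equals $\eta$ outside a compact subset of $\mathbb R^\nu$. Its moment is
\[
M^a{}_b=\int\fR^a{}_b[\gamma]\,d^\nu x=\int S^a{}_b\,d^\nu x .
\]
Moments add when bubbles are placed side by side. The bubble with components $\gamma_{ab}(x/\lambda)$ has moment $\lambda^{\nu-2}M$. Any $L\in GL^+(\nu)$ agrees on a given ball with a diffeomorphism that is the identity outside a compact set. Transporting $\gamma$ by it gives a bubble with moment $LML^{-1}$.

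We shall use the following fact. Let $\mathcal C$ be a convex cone of $\nu\times\nu$ matrices, $\nu\ge3$, invariant under conjugation by $GL^+(\nu)$. If it contains matrices with traces of both signs, and a matrix that is not a multiple of the identity, then it contains all matrices. Indeed, the average of the conjugates of $M$ by the signed permutations of determinant one is $(\mathrm{tr}M/\nu)\,I$. Hence $\mathcal C$ contains $\pm I$. The same average then expresses $-M$ as a sum of elements of $\mathcal C$, so $\mathcal C$ is a vector space. Its traceless part is a nonzero ideal of the simple algebra $\mathfrak{sl}(\nu,\mathbb R)$, and the fact follows.

For $\nu=4$, take $\gamma=\psi^2\eta$. From (\ref{KS}), $S^a{}_b=6\eta^{ac}\pa_c\psi\,\pa_b\psi$. The trace of $M$ has either sign, according as $\psi$ varies more rapidly in space or in time. Also, $M$ is not a multiple of the identity, since $\eta_{ac}M^c{}_b$ is nonzero and positive semidefinite. Hence every matrix is a moment.

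For $\nu=3$ we always have $M^a{}_t=0$. Take $\gamma=-e^{2\alpha}dt^2+e^{2\beta}dx^idx^i$, for which
\[
S^t{}_j=0,\qquad S^i{}_j=2e^{\alpha+\beta}\big(\pa_i\alpha\,\pa_j\beta+\pa_i\beta\,\pa_j\alpha+\pa_i\beta\,\pa_j\beta\big).
\]
The choices $\alpha=0$ and $\alpha=-\beta$, with $\beta$ squeezed in one direction, meet the hypotheses above. So every block $M^i{}_j$ occurs with $M^t{}_j=0$. A change $t\to t+f(x)$, with $f$ compactly supported and equal to $v_ix^i$ on the bubble, produces $M^t{}_j=v_iM^i{}_j$. Adding bubbles, we see that every matrix with $M^a{}_t=0$ is a moment.

Now place $k^\nu$ copies of a bubble on a cubic lattice, each scaled so that $\lambda^{\nu-2}=k^{-\nu}$. This cluster has the same moment and the same $\int|\fR|$ as the bubble, and its diameter is $O(k\lambda)\to0$. Its Ricci density therefore tends to $M\delta_p$, at any chosen point $p$, in the norm dual to $C^2$. Let $\mathcal X_\epsilon$ be the closure, in this norm, of the Ricci densities of bubbles contained in the core. It contains all finite sums of such point masses. Taking Riemann sums, it contains every smooth density compactly supported in the core, subject for $\nu=3$ to the vanishing of the column $b=t$.

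To obtain this column when $\nu=3$, consider the antisymmetric matrices $B^{ac}=\int K^{ac}{}_t\,d^3x$, which scale as $\lambda^2$. They form a convex cone invariant under $O(3)$, which is a vector space by the same averaging. The parts $B^{ti}$ and $B^{ij}$ carry inequivalent irreducible representations. For the static bubble above, $K^{ti}{}_t=-e^\beta\pa_ie^\alpha$. For $\gamma=-(dt+\omega_idx^i)^2+e^{2\beta}dx^idx^i$, we have $K^{ij}{}_t=-e^{-\beta}\pa_{[i}\omega_{j]}$. Each has nonzero integral for suitable data, so every $B$ occurs.

Every $B$ even occurs with $M=0$. For $M$ can be cancelled by adding a cluster, whose own $B$ is $O(k^{-3})$. The values of $B$ attained with $M=0$ thus form a dense convex subset of $\mathbb R^6$, which must be all of it.

If $M=0$, then $\fR^a{}_b[\gamma]=\pa_jV^{aj}{}_b$ with $V$ smooth and compactly supported, and by (\ref{komar}) we may take $V^{aj}{}_t=K^{aj}{}_t$. A cluster of $k^6$ copies at scale $k^{-3}$ has diameter $O(1/k)$ and preserves $\int V$ and $\int|V|$. Its Ricci density tends to a dipole whose column $b=t$ is $B^{aj}\pa_j\delta_p$. The other columns of the dipole can be cancelled in the limit by difference quotients of point masses. Taking Riemann sums again, we may prescribe the column $b=t$ of an element of $\mathcal X_\epsilon$ to be $\pa_jU^{aj}$, with $U^{ac}$ any smooth antisymmetric field compactly supported in the core. The other columns remain arbitrary.

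In the stationary case the Fourier transform of $W$ is a polynomial, and (\ref{cond}) gives $\int W^t{}_t\,d^3x=0$ and $\pa_iW^i{}_t=0$. Hence $W^a{}_t=\pa_jU^{aj}$, with $U^{ac}$ antisymmetric and supported at the origin. In both cases, then, mollifying $W$ at scale $\epsilon/2$ (and cutting it off at $|t|\sim1/\epsilon$ if $\nu=4$) gives densities $W_\epsilon\in\mathcal X_\epsilon$ with $W_\epsilon\to W$. Insert in the core of $g_\epsilon$ a bubble whose Ricci density lies within $\epsilon$ of $W_\epsilon$. The Ricci densities of the resulting smooth regularization tend to $\fR[g]+W$. This proves (E).

For example, stationary smooth regularizations give a point source of any energy $\mathcal M$ and any isotropic integrated pressure $p$ with $\mathcal M+3p=m$. Among these, (B) allows only $p=0$ for an admissible metric.

\section{Concluding Remarks}

We have shown that the mixed Einstein density is a covariant and stable distribution on a class of metrics that extends the regular metrics and allows point sources. The two limits computed in \cite{PR} are values of this distribution, with the qualification given in section \ref{s3} for $8m\ge1$. The Schwarzschild source does not depend on the tame regularization, on the smooth coordinates, or on the admissible stationary differentiable structure. A source of the same form persists in radiating geometries without symmetry. By (E), no such uniqueness can hold without a restriction on the regularization.

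Some limitations should be noted. We have defined the Ricci and Einstein densities, but not the full Riemann tensor. The Reissner--Nordstr\"om metric is not admissible in its usual charts, since $\pa\fg$ grows like $r^{-3}$. Independence of the differentiable structure fails in $2+1$ dimensions, and in four dimensions it has been proved only in the stationary case; statement (D) refers to the null chart used there. Finally, we have constructed tame smooth regularizations for the four-dimensional examples, but we do not know whether every admissible metric is a tame limit of smooth ones.

\end{document}
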